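# The complete phase diagram of the quantum SU(3) model of a biaxial nematic liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium phases of the mean field SU(3) model of a biaxial nematic liquid are determined rigorously, at all temperatures and for every irreducible representation $(p,q)$. For distinct positive $p$ and $q$ there are exactly two transitions: a first order one from the isotropic to the uniaxial phase, followed by a second order one to the biaxial phase. The biaxial phase is absent exactly when $pq=0$, and the uniaxial phase exactly when $p=q$. All metastable states are classified. The proof uses the zeros of the SU(3) characters as functions of the cubic invariant. It also applies to the classical model.

## 1 Introduction

A nematic liquid has orientational order but no positional order. Its order parameter is a traceless matrix, and the liquid is isotropic, uniaxial or biaxial according to whether this matrix has one, two or three distinct eigenvalues. Freiser [1] predicted that molecules without axial symmetry pass through these three phases on cooling. This sequence is not forced by symmetry, since Landau theory also allows triple points, tricritical points and reentrant phases [2]. For axially symmetric molecules with the Maier–Saupe interaction, the equilibrium states have been classified rigorously [3].

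Mulder and Ruijgrok [4] introduced a classical SU(3) model of biaxial molecules whose one-molecule partition function is explicit. Alfaro, Cubero and Urrutia [5] quantized it, assigning to each molecule a representation $(p,q)$, and obtained the partition function from the Weyl formula. They studied the phases by solving the consistency equations numerically for selected representations, and by expansions at low temperature and near the transitions.

The same Hamiltonian describes an SU(3) ferromagnet on the complete graph. For the fundamental representation of SU($n$), Björnberg [6] determined the free energy and the critical temperature rigorously. Polychronakos and Sfetsos [7] gave equilibrium and stability conditions for a general representation, and analyzed the fundamental and two-box cases. With López-Suárez they treated the adjoint case, partly numerically [8]. For SU(3), these works cover $(1,0)$, $(2,0)$, $(1,1)$ and their conjugates. None of these representations has both a uniaxial and a biaxial equilibrium phase. We know of no proof of the three-phase sequence for any representation.

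In this work we prove the phase diagram for all $(p,q)$, including the number and order of the transitions. The main tool is a product formula for the character over its zeros in the cubic invariant. Deriving inequalities from the zeros of a partition function is an idea of Lee and Yang and of Newman [9]. We also use classical sign-counting arguments [10].

The paper is organized as follows. Section 2 introduces the model and Section 3 states the result. Section 4 locates the zeros, and Section 5 derives the phases. Section 6 treats the classical model, and Section 7 contains some comments. Two inequalities are proved in the Appendix.

## 2 The model

Each of $N$ molecules carries generators $\mathbf S=(S_1,\dots,S_8)$ in the representation $(p,q)$, of dimension $D$. In the fundamental representation these are matrices $\lambda_i$ with $\operatorname{tr}\lambda_i\lambda_j=\delta_{ij}/2$. The Hamiltonian is

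$$H=-\frac JN\sum_{m<n}\mathbf S^m\cdot\mathbf S^n,\qquad J>0 .$$

Counting each pair once gives the molecular field of Ref. [5].

Mean field theory is exact here. By Ref. [11], $N^{-1}\ln\operatorname{Tr}e^{-\beta H}$ converges to the maximum of

$$-\operatorname{Tr}\varrho\ln\varrho+\tfrac12\beta J\,|\operatorname{Tr}\varrho\,\mathbf S|^2$$

over one-molecule density matrices. Moreover, the limiting Gibbs states are mixtures of product states built from the maximizers. Write $\frac12|\mathbf m|^2=\max_{\mathbf B}(\mathbf B\cdot\mathbf m-\frac12|\mathbf B|^2)$ and maximize first over $\varrho$. The maximizers are then $\varrho\propto e^{\beta J\mathbf B\cdot\mathbf S}$, where $\mathbf B$ minimizes

$$\beta F=-\ln Z_0+\tfrac12\beta J|\mathbf B|^2,\qquad Z_0=\operatorname{Tr}e^{\beta J\mathbf B\cdot\mathbf S}.$$

Conjugation exchanges $p$ and $q$ and reverses the sign of the order parameter. We therefore assume $p\ge q$ and $p\ge1$. Put

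$$a=p+1,\qquad b=q+1,\qquad (\ell_1,\ell_2,\ell_3)=\tfrac13(2a+b,\ b-a,\ -a-2b).$$

The $\ell_j$ are the roots of $Q(\lambda)=\lambda^3-U\lambda-V$, where

$$U=\tfrac13(a^2+ab+b^2),\qquad V=\tfrac1{27}(a-b)(2a+b)(a+2b).$$

The quadratic Casimir is $I_2=U-1$. With $\Delta=ab(a+b)$ we have $\Delta^2=4U^3-27V^2$.

Let $h_1\ge h_2\ge h_3$ be the eigenvalues of $h=\beta J\,\mathbf B\cdot\boldsymbol\lambda$. The Weyl formula reads

$$Z_0=\frac{\mathcal N}{\mathcal N^\circ},\qquad \mathcal N=\frac{\det(e^{h_i\ell_j})}{\prod_{i<j}(h_i-h_j)} .$$

Throughout, a circle marks the value of a quantity at $a=b=1$.

## 3 Parametrization of the equilibrium phases

We use the invariants $u=\frac12\operatorname{tr}h^2$ and $v=\det h$, of which $\mathcal N$ is an entire function. With $\sigma=\sqrt{3u}$, the physical region is

$$u\ge0,\qquad |v|\le\bar v(u)=2\sigma^3/27 .$$

The origin is the isotropic state. The boundary $v=\bar v$ consists of the rod-like uniaxial states, with $h_2=h_3$. The boundary $v=-\bar v$ is disc-like, and the interior is biaxial.

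As in Ref. [5], the temperature is $T=4/\beta J$. Setting $t=T/2$ and $\Phi=\ln(Z_0/D)$, we have

$$\beta F=-\ln D-\Phi(u,v)+tu .\tag{1}$$

States are counted up to SU(3) rotations. Let $T_0=I_2/2$ and $t_0=T_0/2$.

**Theorem.**

1. *Let $p>q\ge1$. There are temperatures $0<T_b<T_0<T_u$ with the following properties.*
   - *For $T\ne T_u$ the equilibrium state is unique. It is isotropic for $T>T_u$, rod-like uniaxial for $T_b\le T<T_u$, and biaxial for $T<T_b$.*
   - *At $T_u$ exactly two states coexist, one isotropic and one uniaxial, and the entropy jumps.*
   - *At $T_b$ the state is continuous, $h_2-h_3$ grows like $(T_b-T)^{1/2}$, and the specific heat has a finite nonzero jump.*
   - *The free energy is analytic at all other temperatures.*
2. *If $q=0$, the same holds with $T_b=0$, so there is no biaxial phase.*
3. *If $p=q$, there is a single transition, of second order, at $T_0$. Below it the unique state has $h_2=0$ and $h_1=-h_3>0$.*
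4. *If $p>q$, the only other local minima of (1) are the isotropic state for $T_0<T<T_u$, and one uniaxial state for $T$ in a bounded interval $(T_u,T^*)$. If $p=q$, there are none.*

The proof consists in finding the shape of the function

$$M(u)=\max_{|v|\le\bar v(u)}\Phi(u,v).$$

## 4 The zeros of the partition function

Fix $u\ge0$. For real $v$ with $|v|>\bar v$, the eigenvalues of $h$ are $\pm(r,\,-\frac r2+iy,\,-\frac r2-iy)$, where the sign is that of $v$ and $r,y>0$. Put $s=3r/2$ and $z=s+iy$. Then

$$s^2=\sigma^2+3y^2,\qquad |v|=r^3-ur,$$

and $|v|$ increases with $y$. Let $(\gamma,\gamma')=(b,a)$ on the side $v>0$, and $(\gamma,\gamma')=(a,b)$ on the side $v<0$. Expanding the determinant shows that $\mathcal N$ is a nonzero multiple of $\operatorname{Im}[(e^{\gamma z}-1)/(1-e^{-\gamma'z})]$. Thus $\mathcal N$ vanishes when $\Theta=\operatorname{Im}\Psi$ is a multiple of $\pi$, where

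$$\Psi(z)=\gamma z+\ln(1-e^{-\gamma z})-\ln(1-e^{-\gamma'z}).$$

For $c>0$, the series of the logarithm gives

$$|\arg(1-e^{-cz})|\le \frac{cy}{e^{cs}-1}\le\frac1{\sqrt3}.$$

Hence $|\Theta-\gamma y|<1.2$. On each side, and for each $k\ge1$, there is therefore a zero $v_k^\pm(u)$ with $\Theta=k\pi$. Its coordinate $y_k^\pm$ differs from $k\pi/\gamma$ by an amount exponentially small in $k$.

*These are all the complex zeros, and they are simple.* To see this, let $\Pi(v)=\prod_{\pm,k}(1-v/v_k^\pm)$. For large $k$,

$$|v_k^\pm|\le\Big[\frac{2\pi(k+0.4)}{\sqrt3\,\gamma}\Big]^3 .$$

The function $f(x)=\ln(1+W^6/x^6)$ is convex, and its integral over $x>0$ is $2\pi W$. The trapezoidal rule therefore gives

$$\sum_{k\ge1}f(k+0.4)\ge2\pi W-5.4\ln W-O(1).$$

Taking $W=\sqrt3\gamma L^{1/3}/2\pi$ on each side, we obtain, as $L\to\infty$,

$$|\Pi(iL)|\ge \mathrm{const}\;L^{-1.8}\exp\big[\tfrac{\sqrt3}2(a+b)L^{1/3}\big].$$

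At $v=iL$ the eigenvalues are $L^{1/3}(e^{i\pi/6},e^{5i\pi/6},-i)+O(L^{-1/3})$. So $|\mathcal N|$ is at most a constant times $L^{-1}$ times the same exponential. The entire function $\mathcal N/\Pi$ thus has order at most $1/3$ and is $O(|v|^{0.8})$ on a ray. By the Phragmén–Lindelöf theorem it is constant in $v$.

The constant is fixed by comparing two values $u$ and $u_0$. One exponential dominates the determinant at $v=iL$, so $\mathcal N(u,iL)/\mathcal N(u_0,iL)\to1$. Also $v_k^\pm(u)-v_k^\pm(u_0)=O(k)$, while $|v_k^\pm|$ grows like $k^3$. Dominated convergence now gives

$$\frac{\mathcal N(u,0)}{\mathcal N(u_0,0)}=\prod_{\pm,k}\frac{v_k^\pm(u)}{v_k^\pm(u_0)}.$$

The zeros of $\mathcal N^\circ$ lie at $y=j\pi$, where $\Theta=\gamma j\pi$. They cancel the zeros of $\mathcal N$ whose index is divisible by $\gamma$. Hence

$$\Phi(u,v)=\mathrm{const}+\sum_\pm\ \sum_{\gamma\nmid k}\ \ln\frac{|v_k^\pm(u)-v|}{|v_k^\pm(u_0)|}.\tag{2}$$

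In particular $\Phi_{vv}<0$ in the physical region. For each $u$, the function $\Phi$ has a single local maximum $v^*(u)$ in $[-\bar v,\bar v]$.

For $a>b$ we also have

$$\pi/a\le y_k^-<y_k^+ .\tag{3}$$

Indeed, if $ay<\pi$, then $e^{az}-1$ and $1-e^{-bz}$ lie in the upper half plane, so $\Theta^-<\pi$. The second inequality follows from

$$\Theta^--\Theta^+=2\sum_{j\ge1}\arg\frac{1+a^2z^2/4\pi^2j^2}{1+b^2z^2/4\pi^2j^2}>0 .$$

The cancelled zeros are symmetric about the origin, so (3) gives $\Phi_v(u,0)>0$. Thus $v^*(u)>0$ for $u>0$, which excludes the disc-like states.

## 5 The phases of the system

We assume $a>b$ until Section 5.6.

### 5.1 The uniaxial states

Let $G(\sigma)=\sum_je^{\ell_j\sigma}/Q'(\ell_j)$. This function is positive for $\sigma>0$ and has Laplace transform $1/Q$. It satisfies $Q(\partial_\sigma)G=0$, with $G(0)=G'(0)=0$ and $G''(0)=1$. In particular $G^\circ=2\sinh^2(\sigma/2)$.

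Take $h=(\frac{2\sigma}3,-\frac\sigma3+\frac\epsilon2,-\frac\sigma3-\frac\epsilon2)$. Since $(\ell_j-\ell_k)^2=4U-3\ell_i^2$ for distinct $i,j,k$,

$$\mathcal N=\frac{\Delta}{\sigma^2}\Big[G+\frac{\epsilon^2}{24}\Big(4UG-3G''+\frac{6G}{\sigma^2}\Big)+O(\epsilon^4)\Big].\tag{4}$$

The longitudinal and transverse responses at $\epsilon=0$ are

$$R_\parallel=\frac3{2\sigma}\partial_\sigma\Phi=\frac3{2\sigma}\Big(\frac{G'}G-\coth\frac\sigma2\Big),$$

$$R_\perp=4\,\partial_{\epsilon^2}\Phi=\frac23(U-1)-\frac12\Big(\frac{G''}G-\frac{G^{\circ\prime\prime}}{G^\circ}\Big).$$

By the chain rule, on the boundary $v=\bar v$,

$$R_\parallel=\frac d{du}\Phi(u,\bar v(u)),\qquad R_\parallel-R_\perp=\sigma\Phi_v .$$

We claim that

$$R_\perp(\sigma)<t_0\qquad(\sigma>0).\tag{5}$$

Let $\tilde G=(\cosh\sqrt U\sigma-1)/U$. The Laplace transform gives $G=\tilde G+V\,\tilde G*G$, where $*$ is convolution on $[0,\sigma]$. Since $\tilde G$ increases, $G\le\tilde G\,(1+V\int_0^\sigma G)$. Integrating the differential equation gives $G''=UG+1+V\int_0^\sigma G$. Therefore

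$$\frac{G''}G-\frac{5U}6\ge\frac U6+\frac1{\tilde G}=\frac2{\sigma^2}\,\varphi\Big(\frac{\sqrt U\sigma}2\Big),\qquad \varphi(x)=\frac{x^2}3+\frac{x^2}{\sinh^2x},$$

with equality for $a=b=1$. By partial fractions,

$$\varphi(x)=1+2\sum_{j\ge1}\frac{w_j^2(w_j+3)}{(1+w_j)^2},\qquad w_j=\frac{x^2}{\pi^2j^2}.$$

So $\varphi$ is strictly increasing, and (5) follows from $U>1$.

### 5.2 Uniaxial-isotropic phase transition

The function $R_\parallel$ is positive, because $\Phi$ is strictly convex in $h$ with its minimum at $h=0$. It tends to zero at infinity, and near the origin

$$R_\parallel=t_0+3V\sigma/40+O(\sigma^2).$$

So it has a stationary point $\sigma_*>0$. We show that $R_\parallel''(\sigma_*)<0$ at any such point.

Put $\tau=\frac23R_\parallel(\sigma_*)$, $c=\coth(\sigma/2)$ and $\chi=G^\circ e^{\tau\sigma^2/2}$. Using $\chi'/\chi=c+\tau\sigma$, we find $Q(\partial_\sigma)\chi=-\Xi\chi$, where

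$$\frac\Xi c=U-1-3\tau+\big[V+(U-3\tau)\tau\sigma-\tau^3\sigma^3\big]\tanh\frac\sigma2-3\tau\sigma\coth\sigma-3\tau^2\sigma^2 .$$

The derivative of this expression, divided by the positive function $(\sigma\tanh\frac\sigma2)'$, is

$$(U-3\tau)\tau+\frac{V}{\sinh\sigma+\sigma}-\frac{3\tau(\sinh\sigma\cosh\sigma-\sigma)}{(\cosh\sigma-1)(\sinh\sigma+\sigma)}-6\tau^2\frac{\sigma(\cosh\sigma+1)}{\sinh\sigma+\sigma}-\tau^3\sigma^2\frac{3\sinh\sigma+\sigma}{\sinh\sigma+\sigma}.$$

A quotient of power series with positive coefficients increases if the ratios of corresponding coefficients are nondecreasing. For the last three quotients these ratios are proportional to $4^n/(4^n+2n)$ with $n\ge1$, to $1,3,5,\dots$, and to $2,3,3,\dots$. The whole expression is therefore strictly decreasing. It follows that $\Xi$ changes sign at most twice. If it changes sign twice, it is negative afterwards.

Now $G'/G-\chi'/\chi=\frac23\sigma(R_\parallel-R_\parallel(\sigma_*))$ has a double zero at $\sigma_*$. So for some $C>0$ the function $E=G-C\chi$ has a triple zero there. Comparing third derivatives gives

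$$\tfrac23\sigma_*R_\parallel''(\sigma_*)=\Xi(\sigma_*).$$

We also have $E(0)=E'(0)=0$ and $Q(\partial_\sigma)E=C\,\Xi\chi$. Integration by parts yields

$$\int_0^{\sigma_*}\psi\,\Xi\chi\,d\sigma=0$$

for every combination $\psi$ of the three functions $e^{-\ell_j\sigma}$ with $\psi(0)=0$. A nonzero combination has at most two real zeros, counted with multiplicity, and the second zero can be placed at will. If $\Xi$ changed sign at most once in $(0,\sigma_*)$, we could choose $\psi$ so that $\psi\Xi$ had constant sign there. This is impossible. Hence $\Xi$ changes sign twice before $\sigma_*$, and $\Xi(\sigma_*)<0$.

Every stationary point is thus a nondegenerate maximum, so there is only one:

$$R_\parallel'>0\ \text{ on }(0,\sigma_*),\qquad R_\parallel'<0\ \text{ on }(\sigma_*,\infty).\tag{6}$$

### 5.3 Biaxial-uniaxial phase transition

Let $b\ge2$, and write $G_n$ for the $n$-fold convolution of $G$. On the boundary $v=\bar v$, Eq. (4) gives

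$$2\sigma^3G\,\partial_v\ln\mathcal N=\sigma^2G''+3\sigma G'-\big(\tfrac43U\sigma^2+8\big)G .$$

The Laplace transform of the right side is

$$\big(\lambda^2-\tfrac43U\big)\Big(\frac1Q\Big)''+\lambda\Big(\frac1Q\Big)'-\frac9Q=\frac{27V}{Q^2}-\frac{2\Delta^2}{3Q^3}.$$

Here we used

$$(\lambda^2-\tfrac43U)Q'^2=9(Q+V)^2-\tfrac43U^3,\qquad (\lambda^2-\tfrac43U)Q''+\lambda Q'=9(Q+V).$$

Consequently

$$3\sigma^3\Phi_v(u,\bar v)=\frac{G_2}G\Big[\frac{81}2V-\Lambda(\sigma)\Big],\qquad \Lambda=\frac G{G_2}(\Gamma-\Gamma^\circ),\qquad\Gamma=\Delta^2\frac{G_3}G .\tag{7}$$

We prove in the Appendix that $\Lambda$ increases from $0$ to $\infty$, with

$$\Lambda'>0,\qquad \Lambda(\sigma)\le\frac{\Delta^2\sigma}{2a(a+b)} .\tag{8}$$

So $\Phi_v(u,\bar v)$ has exactly one zero $\sigma_b=\sqrt{3u_b}>0$, and this zero is simple. By concavity in $v$,

$$v^*=\bar v\ \text{ for }u\le u_b,\qquad 0<v^*<\bar v\ \text{ for }u>u_b .$$

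At the zero, $R_\parallel=R_\perp<t_0$ by (5). Then (6) implies $\sigma_b>\sigma_*$. Finally, with $\theta=b/a$, Eq. (8) gives

$$b\sigma_b\ge3(1-\theta)\frac{(2+\theta)(1+2\theta)}{\theta(1+\theta)}\ge\frac{27}2(1-\theta).\tag{9}$$

### 5.4 The biaxial phase

It remains to exclude a discontinuity at $u_b$ or inside the biaxial phase. We prove that the Hessian of $\Phi$ is negative definite at $(u,v^*(u))$ for every $u\ge u_b$.

*Location of the zeros.* By (3) and (9), every zero satisfies

$$b^2s^2\ge182.25(1-\theta)^2+3\pi^2\theta^2>25.4 .$$

So $as>bs>5$, and therefore

$$|\gamma y_k-k\pi|\le2\arcsin e^{-5}<0.0135 .\tag{10}$$

In particular $\gamma y>3.12$ and $\gamma s>5.4$. For $cs\ge5$, the function $c/(e^{cz}-1)$ is bounded in modulus by $0.034/s$, and its derivative by $0.171/s^2$. Hence

$$|\Psi'-\gamma|\le0.068/s,\qquad|\Psi''|\le0.342/s^2,\qquad\operatorname{Re}\Psi'\ge0.987\gamma .$$

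As $u$ varies, each zero moves on a curve $y(s)$ with $\Theta$ constant. Along it,

$$|y'|=\frac{|\operatorname{Im}\Psi'|}{\operatorname{Re}\Psi'}\le0.0221\frac ys,\qquad |y''|=\frac{|\operatorname{Im}[\Psi''(1+iy')^2]|}{\operatorname{Re}\Psi'}\le0.112\frac y{s^2}.$$

*Motion of the zeros.* Put $\xi=\sqrt{u/3}$, $x=\xi/r<1/2$ and $\eta=3y^2/s^2=1-4x^2$. From $u=s^2/3-y^2$ we obtain

$$\frac{du}{dr}=\frac{3r}2(1+\epsilon_1),\qquad\frac{d^2u}{dr^2}=\frac32(1+\epsilon_2),$$

where $\epsilon_1=-3yy'/s$ and $\epsilon_2=-3(y'^2+yy'')$. Thus $|\epsilon_1|\le0.0221\eta$ and $|\epsilon_2|\le0.113\eta$.

Let $n=r^3-ur$ be the modulus of the zero, and let $\nu$ and $\kappa$ be its first two derivatives in $u$. Then

$$\nu=r\Big[\frac{2(1-x^2)}{1+\epsilon_1}-1\Big]\ge0.955\,r(1-2x^2),$$

$$\kappa=\frac{4\,[x^2-\epsilon_1^2-(1-x^2)\epsilon_2]}{3r(1+\epsilon_1)^3}\le\frac{1-0.548\eta}{3r(1-0.0221\eta)^3}\le\frac x{3\xi}.$$

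These estimates hold in a neighbourhood of $u$. They show that $\nu=O(k)$ and $\kappa=O(1/k)$, so (2) may be differentiated twice term by term.

*The Hessian.* Let $\delta=|v_k^\pm-v|$. The condition $\Phi_v=0$ says that $\sum1/\delta$ has the same value $\Sigma$ on both sides. Let $\langle\cdot\rangle$ denote the average over two independent zeros, one from each side, with probabilities $1/(\Sigma\delta)$. In the rest of this subsection, a prime on $x,n,\nu,\kappa$ or $\delta$ refers to the negative zero.

For $K(w)=\Phi_{uu}+2w\Phi_{uv}+w^2\Phi_{vv}$, Eq. (2) gives

$$-\frac{K(w)}\Sigma=\Big\langle\frac{(\nu-w)^2}\delta+\frac{(\nu'+w)^2}{\delta'}-\kappa-\kappa'\Big\rangle\ge\Big\langle\frac{(\nu+\nu')^2}{n+n'}-\kappa-\kappa'\Big\rangle .$$

We used the Cauchy–Schwarz inequality and $\delta+\delta'=n+n'$. The bound on $\nu$ gives

$$\frac{(\nu+\nu')^2}{n+n'}\ge\frac{0.955^2}\xi\,(x+x')\,xx'\,\frac{(1-2xx')^2}{P},\qquad P=x^2-xx'+x'^2-3x^2x'^2 .$$

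By symmetry, suppose $x'\le x$ when estimating $P$. Then

$$P-x^2(1-2xx')^2=(1-4x^2)\,x'\,(x^2x'+x'-x)\le(1-4x^2)x^4\le\tfrac18x^2(1-2xx')^2 .$$

The last step uses $(1-2x^2)^2-8x^2(1-4x^2)=(1-6x^2)^2$.

Since $4x^2=u/(u+y^2)$, Eq. (3) shows that every zero has $x\le X$, where $4X^2=u/(u+\pi^2/a^2)$. So $P\le\frac98X^2(1-2xx')^2$. Combining these bounds,

$$-3\xi X^2\,\frac{K(w)}\Sigma\ge\langle x'\rangle\big(2.43\langle x^2\rangle-X^2\big)+\langle x\rangle\big(2.43\langle x'^2\rangle-X^2\big).\tag{11}$$

*The averages.* We show that both brackets are positive. On either side,

$$\delta=r^3\big(1-3x^2\mp x^3v/\xi^3\big),\qquad |v|\le2\xi^3,$$

and the last factor decreases with $x$ on $[0,\frac12]$. By Chebyshev's sum inequality, the mean of $x^2$ is at least $\sum x^5/\sum x^3$.

Put $A=\gamma^2u/\pi^2$ and $\vartheta=\gamma/a$, so that $4X^2=A/(A+\vartheta^2)$. By (10), $A/(4x_k^2)$ lies between $0.991(A+k^2)$ and $1.009(A+k^2)$. Since $2.43\cdot0.991^{3/2}\cdot1.009^{-5/2}>2.34$, it suffices to have

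$$\sum_{\gamma\nmid k}\frac{2.34(A+\vartheta^2)-(A+k^2)}{(A+k^2)^{5/2}}>0 .\tag{12}$$

On both sides $A\ge6.15(1-\vartheta)^2$. This follows from (9) if $\gamma=b$, and is trivial if $\gamma=a$. The Appendix proves (12) under this condition.

Thus $K(w)<0$ for all $w$. By the implicit function theorem, $v^*$ and $M$ are analytic for $u>u_b$ and extend analytically past $u_b$, with

$$M''=\max_wK(w)<0 .\tag{13}$$

### 5.5 The equilibrium state for $p>q\ge1$

We have $M'=R_\parallel$ for $u\le u_b$, and $M'$ is continuous at $u_b$ because $\Phi_v=0$ there. Put $u_*=\sigma_*^2/3<u_b$. By (6) and (13), $M'$ rises from $t_0$ on $(0,u_*)$ and decreases strictly thereafter. Its limit is zero, since $M$ is increasing and $O(\sqrt u)$.

The local minima of (1) correspond to the local maxima of $M(u)-tu$. These are $u=0$ when $t>t_0$, and the unique solution $u(t)>u_*$ of $M'(u)=t$ when $t<M'(u_*)$.

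The ratio $M(u)/u$ starts at $t_0$, initially increases, and tends to zero. So it attains a maximum $t_u>t_0$ at some $u_c$, where $M'(u_c)=t_u$. On $(0,u_*]$ we have $M'>M/u$, so $u_c>u_*$ and $u_c$ is unique. Since $M'(u_b)<t_0<t_u$, we also have $u_c<u_b$.

The absolute minimum of (1) is therefore at $u=0$ for $t>t_u$, at $u(t)$ for $t<t_u$, and at both for $t=t_u$. This gives the sequence of phases, the metastable states, and the analyticity of the free energy, with

$$T_u=2\max_{u>0}\frac{M(u)}u,\qquad T_b=2R_\parallel(\sigma_b)=2R_\perp(\sigma_b),\qquad T^*=2R_\parallel(\sigma_*).$$

In units of Boltzmann's constant, the entropy is $\ln D+M-2tu$. It drops by $t_uu_c>0$ at $T_u$. In the ordered phases the specific heat is

$$\mathrm C=-2tu-t^2/M''(u).\tag{14}$$

At $u_b$ the curve $v^*$ leaves the boundary transversally, because the zero of (7) is simple. Since $\prod_{i<j}(h_i-h_j)^2=27(\bar v^2-v^2)$, the splitting $h_2-h_3$ grows like $(T_b-T)^{1/2}$. Moreover,

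$$M''(u_b^-)-M''(u_b^+)=\Phi_{vv}\,\Big(\frac{d\bar v}{du}-\frac{dv^*}{du}\Big|_{u_b^+}\Big)^2<0 .$$

Both one-sided values of $M''$ are negative. By (14), the specific heat jumps upward by a finite amount on entering the biaxial phase.

### 5.6 The $q=0$ and $p=q$ cases

If $q=0$, then $b=1$ and every positive zero is cancelled in (2). So $\Phi_v>0$ throughout the physical region, and $v^*=\bar v$ for all $u$. Section 5.2 applies unchanged, and so does Section 5.5 with $u_b=\infty$.

If $p=q$, then $\Phi$ is even in $v$, so $v^*=0$ and $h=(\sqrt u,0,-\sqrt u)$. The Weyl determinant factorizes, giving

$$M(u)=\sum_{a\nmid k}\Big[2\ln\Big(1+\frac{a^2u}{4\pi^2k^2}\Big)+\ln\Big(1+\frac{a^2u}{\pi^2k^2}\Big)\Big].$$

This function is strictly concave, with $M'(0)=t_0$ and $M''(0)=-(a^4-1)/80$. There is thus a single local minimum of (1) at each temperature, and a single continuous transition at $T_0$. By (14), the specific heat jumps there by $5(a^2-1)/(a^2+1)$, the value found in Ref. [5]. This completes the proof of the Theorem.

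## 6 Connection with the classical case

For the model of Ref. [4], the one-molecule partition function is proportional to $\mathcal N$, and $a\ge b>0$ are real. Statements 1, 3 and 4 of the Theorem hold for it, with $T_0=U/2$ and with the cases $a>b$ and $a=b$ replacing $p>q\ge1$ and $p=q$.

The proof changes as follows.

- No zeros are cancelled, so all sums run over all $k\ge1$.
- $G^\circ$ becomes $\sigma^2/2$, $\coth(\sigma/2)$ becomes $2/\sigma$, $U-1$ becomes $U$, and $\Gamma^\circ$ becomes zero.
- Inequality (5) follows from $\varphi>1$.
- In Section 5.2,
$$\sigma\Xi=2(U-6\tau)+V\sigma+\tau(U-9\tau)\sigma^2-\tau^3\sigma^4 .$$
The derivative of this polynomial, divided by $\sigma$, is strictly decreasing, as that argument requires.

No other step uses the integrality of $a$ and $b$.

## 7 Final comments and conclusions

The sequence of phases found numerically in Ref. [5] holds for every representation. There is no tricritical point and no reentrant phase. The uniaxial phase also survives however close $p/q$ is to one, as long as $p\neq q$.

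The concluding section of Ref. [5] expects the entropy to be continuous at $T_u$, although its Section 7.3 finds a metastable region. The Theorem settles this point: the transition is of first order whenever $p\ne q$.

For fixed $q\ge1$ and $p\to\infty$, Eq. (9) gives $\sigma_b\to\infty$. The formula for $R_\perp$ then yields $T_b\to q(q+2)/3$. This accounts for the entries $2.667$ and $8.000$ in Table I of Ref. [5].

Our results concern the infinite-range interaction in zero external field. They make no claim about short-range forces, or about SU($n$) with $n\ge4$.

## The Appendix

**Proof of (8).** We use two standard facts. Convolutions of log-concave functions are log-concave [12]. If $f$ is log-concave and $c\ge0$, then $f(\sigma-c)/f(\sigma)$ is nondecreasing in $\sigma$.

Let $Y$ be the sum of independent exponential variables of rates $a$ and $a+b$. Let $Y_n$ be a sum of $n$ further independent copies of $Y$. Comparison of Laplace transforms gives

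$$g_n(\sigma):=[a(a+b)]^ne^{-\ell_1\sigma}G_n(\sigma)=\frac{\mathbb E\,(\sigma-Y_n)_+^{n-1}}{(n-1)!},$$

where $g_1$ is the distribution function of $Y$. Each $g_n$ is log-concave. Since $g_2=g_1*g_1$, the ratio $G_2/G$ is nondecreasing.

Next, $Y_2$ is a Gamma(4) variable times an independent variable $\zeta$ with density proportional to $(\zeta-\frac1{a+b})(\frac1a-\zeta)$ between these two roots. The logarithms of both factors have log-concave densities. Hence

$$g_2/\sigma=\mathbb E\,(1-e^{\ln Y_2-\ln\sigma})_+$$

is a log-concave function of $\ln\sigma$, and so is $g_2$. With $\mathcal K=\int_0^\sigma g_2$, we can write

$$\frac{g_3}{\sigma g_2}=\int_0^1\frac{g_2(\omega\sigma)}{g_2(\sigma)}\,d\omega\;\cdot\;\mathbb E\,\frac{\mathcal K(\sigma-Y)}{\mathcal K(\sigma)} .$$

Both factors are nondecreasing, and their product tends to $1/2$. So $G_3/(\sigma G_2)$ is nondecreasing and at most $1/[2a(a+b)]$. This gives the upper bound in (8).

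We also have

$$\Gamma=\tfrac12b^2\,\mathbb E\big[(\sigma-Y-Y_2)_+^2\ \big|\ Y\le\sigma\big].$$

The density of $Y$ is proportional to $e^{-ay}(1-e^{-by})$. As $a$ grows, both $Y_2$ and the conditioned $Y$ decrease stochastically. Hence $\Gamma$ is at least its value at $a=b$, which is $\Gamma^\circ(b\sigma)$.

The zeros of $\mathcal N^\circ$ satisfy $(v_j^\pm)^2-\bar v^2=\frac4{27}\pi^2j^2(\sigma^2+4\pi^2j^2)^2$. Therefore

$$\Gamma^\circ=-3\sigma^3\,\partial_v\ln\mathcal N^\circ=\sum_{j\ge1}\frac{3\sigma^6}{\pi^2j^2(\sigma^2+4\pi^2j^2)^2}.$$

This function is increasing. It satisfies $\Gamma^\circ(2\sigma)>\sigma\Gamma^{\circ\prime}(\sigma)$ term by term, because $64(1+w)^3>(6+2w)(1+4w)^2$ for $w\ge0$.

Write $\Lambda=\Delta^2G_3/G_2-\Gamma^\circ G/G_2$. The two monotonicity properties above, together with $b\ge2$, give

$$\sigma\Lambda'\ge\frac G{G_2}\big(\Gamma-\sigma\Gamma^{\circ\prime}\big)>0 .$$

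Finally, $\Lambda\to0$ at the origin, and $\Lambda\sim\frac12(b^2-1)a(a+b)\sigma$ at infinity.

**Proof of (12).** Let $f(w)=(\alpha-1-w^2)(1+w^2)^{-5/2}$ for $w\ge0$ and $\alpha>1$. Its primitive is $(\alpha-1)\zeta-\alpha\zeta^3/3$, with $\zeta=w/\sqrt{1+w^2}$. Its positive part $f_+$ is nonincreasing, its negative part $f_-$ is unimodal, and

$$\int f_+=\frac{2(\alpha-1)^{3/2}}{3\sqrt\alpha},\qquad\int f_-=\int f_++1-\frac{2\alpha}3,\qquad\max f_-=\frac{2\alpha}3\Big(\frac3{5\alpha}\Big)^{5/2}.$$

If $w_k$ increases with $k$ and $dk/dw\le m$, then $\sum_kf_-(w_k)\le\max f_-+m\int f_-$. The term $k=1$ is always present in (12), since $\gamma\ge2$.

Suppose first that $A\le5$. We have

$$A/3+\vartheta^2\ge2.05(1-\vartheta)^2+\vartheta^2>2/3,$$

so $A+\vartheta^2>\frac23(A+1)$. Take $m^2=A+1$, $w_k=\sqrt{k^2-1}/m$ and $\alpha=1.56$. The sum (12) is at least $m^{-3}\sum f(w_k)$. The first term of $\sum f(w_k)$ is $0.56$. Its negative terms total at most $0.096+0.184\sqrt6<0.55$ in modulus.

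Suppose now that $A>5$. Take $m^2=A$, $w_k=k/m$ and $\alpha=2.34$. Again (12) is at least $m^{-3}\sum f(w_k)$, and the negative terms total at most $0.052+0.117m$ in modulus.

- If $m\le4$, this is at most $0.52$, while the first term exceeds $0.72$.
- If $m>4$, note that the $j$-th integer not divisible by $\gamma$ is at most $2j-1$. The positive terms therefore total at least $\frac m2\int_{1/m}^\infty f_+\ge0.338m-0.67$, which exceeds $0.052+0.117m$.

This proves (12). The same bounds hold when the sum runs over all $k$.

## References

[1] M. J. Freiser, Phys. Rev. Lett. **24** (1970) 1041.

[2] D. Allender and L. Longa, Phys. Rev. E **78** (2008) 011704.

[3] I. Fatkullin and V. Slastikov, Nonlinearity **18** (2005) 2565; H. Liu, H. Zhang and P. Zhang, Commun. Math. Sci. **3** (2005) 201.

[4] B. M. Mulder and Th. W. Ruijgrok, Physica A **113** (1982) 145.

[5] J. Alfaro, O. Cubero and L. F. Urrutia, *Quantum description of the orientational degrees of freedom in a biaxial nematic liquid*, arXiv:cond-mat/9810236.

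[6] J. E. Björnberg, *The free energy in a class of quantum spin systems and interchange processes*, arXiv:1512.06986.

[7] A. P. Polychronakos and K. Sfetsos, *Ferromagnetic phase transitions in SU(N)*, arXiv:2306.01051; *Ferromagnets from higher SU(N) representations*, arXiv:2501.11681.

[8] J. López-Suárez, A. P. Polychronakos and K. Sfetsos, *Adjoint ferromagnets*, arXiv:2510.11776.

[9] T. D. Lee and C. N. Yang, Phys. Rev. **87** (1952) 410; C. M. Newman, Commun. Math. Phys. **41** (1975) 1.

[10] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

[11] M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. **21** (1980) 355; G. A. Raggio and R. F. Werner, Helv. Phys. Acta **62** (1989) 980.

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34** (1973) 335.
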